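# Central limit theorems without mixing rates for sections of stationary random fields, with application to mixed moving average and ambit fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that an isotropic, ergodic, $\theta$-lex-weakly dependent random field with finite variance satisfies the central limit theorem on every line or plane of positive codimension on which its covariance function is integrable. Neither a decay rate for the dependence coefficients nor a higher moment is needed. The same holds for every square integrable function of an isotropic mixed moving average field, and for a large class of ambit fields. Under a monotone integrable bound on the covariance, the sampling sets may have any shape. Along lines, Donsker's invariance principle holds if the covariance is $O(r^{-1}(\log r)^{-\beta})$ with $\beta>2$, and it can fail for $\beta=2$. Without isotropy, we obtain the central limit theorem on almost every section of a mixing field. Examples show that the main theorem is false in codimension zero, without isotropy, and without a qualitative dependence assumption.

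*MSC 2020: primary 60F05, 60F17, 60G60; secondary 60G57, 37A35, 42B25.*

*Keywords: stationary random fields, isotropy, weak dependence, central limit theorems, invariance principle, mixed moving average fields, ambit fields.*

## 1 Introduction

A random field is often observed only on a set of lower dimension. A survey follows a transect, a probe samples a turbulent flow along a line, and a micrograph shows a planar section of a solid. Widely used models for such data are the mixed moving average fields (MMAF)
$$Y_t=\int_S\int_{\mathbb R^m}f(A,t-s)\,\Lambda(dA,ds),\qquad t\in\mathbb R^m, \tag{1.1}$$
driven by a Lévy basis $\Lambda$, and ambit fields, whose integrand also contains a random volatility. Inference requires the asymptotic normality of averages of functions of $Y$.

Curato, Stelzer and Ströh [10] introduced $\theta$-lex-weak dependence for this purpose. Building on Dedecker [11], they proved a central limit theorem on $\mathbb Z^m$ under a moment of order $2+\delta$ and the rate $\theta(h)=O(h^{-\alpha})$ with $\alpha>m(1+1/\delta)$. Quantitative control of the dependence is also the basis of the theorems under strong mixing [4, 12], physical dependence [14], finitary coding [6] and localization [3]. Limit theorems in stereology use such control too, for instance Brillinger mixing [15].

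In general this control cannot be omitted. The trade-off between moments and mixing rates is sharp [13], and Herrndorf [16] constructed uncorrelated strongly mixing sequences that violate the central limit theorem. Conditions on the covariance alone are known to suffice for special structures, notably associated fields [22] and functions of Gaussian fields [5, 20].

We show that on sections the covariance alone suffices for a general class of fields. The only dependence assumption is a qualitative one, which we call regularity. It follows from $\theta(h)\to0$ at any speed, and it holds for every square integrable functional of a Lévy basis. Our results are the following.

1. For an isotropic, ergodic, regular field on $\mathbb R^m$ and $k<m$, the integral over a $k$-dimensional ball is asymptotically normal whenever its variance is of the order of the volume. The limit is never degenerate. Under a monotone integrable covariance bound, balls can be replaced by arbitrary sampling sets in the section (Theorem 2.4).
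2. Along lines the invariance principle holds if the covariance is $O(r^{-1}(\log r)^{-\beta})$ with $\beta>2$ (Theorem 2.5). The exponent $2$ is sharp (Proposition 3.2).
3. For a mixing regular field that need not be isotropic, a covariance condition gives the central limit theorem on almost every section (Theorem 2.7).

The closest earlier results are the central limit theorems for Fourier transforms at almost every frequency. These are due to Peligrad and Wu [24] for regular sequences, Cohen and Conze [8] for K-systems, Peligrad and Zhang [25] for fields with commuting filtrations, and Björklund [2] for random measures with completely positive entropy. They need no rate either, but they give no information at a prescribed frequency, and so none on the sample mean. From [24] we take the idea that an approximation in $L^2$ is enough once the statistic is averaged over a parameter.

Here the parameter is a rotation, and by isotropy the average leaves the law of the statistic unchanged. The averaged variance is an energy integral, as in Kaufman's proof of Marstrand's projection theorem [18]. The approximating martingales come from an entropy argument in the tradition of Conze [9] and Kamiński [17]. Tightness rests on the maximal theorem of Lacey and Li [19], which plays the part that the Carleson–Hunt theorem plays in [24].

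Our theorems do not cover windows of full dimension, for which the corresponding statement is false (Proposition 3.2). For such windows, results like those of [10] remain necessary.

Section 2 contains the dependence notions and the limit theorems. Section 3 treats MMAF and the counterexamples, and Section 4 treats ambit fields. All longer proofs are collected in Section 5.

## 2 Weak dependence and central limit theorems

### 2.1 Notations

Random fields are jointly measurable and continuous in probability, and stationarity is meant in the strict sense. Ergodicity and mixing refer to the translations. In particular, $X$ is *mixing* if $\operatorname{Cov}(F(X),G(X_{t+\cdot}))\to0$ as $|t|\to\infty$ for all square integrable functionals $F,G$. A field is *isotropic* if its law is invariant under $SO(m)$. We write $d\rho$ for the Haar probability measure on $SO(m)$, $|\cdot|$ for the Euclidean norm, and $<_{lex}$ for the lexicographic order.

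For a centered, square integrable, stationary field $X$, the covariance function and spectral measure are
$$R(t)=E[X_0X_t]=\int e^{i\langle t,\xi\rangle}\mu(d\xi).$$
For another field $Z$ we write $\mu_Z$. For a finite signed measure $w$ put
$$\hat w(\xi)=\int e^{i\langle t,\xi\rangle}w(dt),\qquad S(w)=S(w,X)=\int X_t\,w(dt),$$
so that $E[S(w)^2]=\int|\hat w|^2d\mu$. Integrable functions are identified with measures. Let $w[i]=|w|(i+[0,1)^m)$ and $\|w\|_*^2=\sum_{i\in\mathbb Z^m}w[i]^2$. Plancherel's theorem, applied to the convolution of $w$ with a fixed Schwartz function, gives in every dimension
$$\int_{|\xi|\le r}|\hat w(\xi)|^2d\xi\le C_r\|w\|_*^2. \tag{2.1}$$
We identify $\mathbb R^k$ with $\mathbb R^k\times\{0\}\subset\mathbb R^m$. The ball of radius $L$ in $\mathbb R^k$ is $B_L$, and $|B_L|$ is its volume. Constants $c,C$ may change from line to line.

### 2.2 Weak dependence properties

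A field $Y$ is $\theta$-lex-weakly dependent [10] if there are numbers $\theta(h)\to0$ with
$$|\operatorname{Cov}(F(Y_{t_1},\dots,Y_{t_u}),G(Y_t))|\le\|F\|_\infty\operatorname{Lip}(G)\,\theta(h)$$
for all bounded measurable $F$, all bounded Lipschitz $G$, and all $t_1,\dots,t_u<_{lex}t$ at sup-distance at least $h$ from $t$. We need less than this.

**Definition 2.1.** Let $X$ be a real-valued, integrable, stationary field. For a Borel function $q$ with finitely many values and $h>0$, let $\mathcal P_{q,h}=\sigma(q(X_{hj}):j\in\mathbb Z^m,\ j<_{lex}0)$. We call $X$ *regular* if, for every such $q$,
$$\inf_{h>0}\big\|E[X_0\mid\mathcal P_{q,h}]-E[X_0]\big\|_1=0 .$$

Regularity passes to the restriction of $X$ to a coordinate subspace.

**Definition 2.2.** A *local noise* consists of a measure preserving action $(T_t)_{t\in\mathbb R^m}$, strongly continuous on $L^2$, and of $\sigma$-algebras $\mathcal N_B$ indexed by the bounded Borel sets. We require that $\mathcal N_B$ increases with $B$, that $T_t^{-1}\mathcal N_B=\mathcal N_{B+t}$, and that $\mathcal N_B$ and $\mathcal N_{B'}$ are independent when the distance between $B$ and $B'$ exceeds a fixed constant. A *functional* of the noise is a field $F\circ T_t$ with $F$ measurable with respect to $\bigvee_B\mathcal N_B$.

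**Proposition 2.3.**

(i) If $Y$ is stationary and $\theta$-lex-weakly dependent, and $G$ is a Borel function with $G(Y_0)\in L^2$, then $(G(Y_t))$ is regular.

(ii) Every square integrable functional of a local noise is regular and mixing.

(iii) For $m\ge2$, every stationary, isotropic, ergodic field is mixing.

*Proof.* See Section 5.1. ∎

### 2.3 Limit theorems for sections of isotropic fields

In this subsection we make the following assumption.

**(I)** $m\ge2$, and $X=(X_t)_{t\in\mathbb R^m}$ is real-valued, stationary, isotropic, ergodic, regular and centered, with $0<E[X_0^2]<\infty$.

By isotropy, a statement about $\mathbb R^k$ holds for every $k$-dimensional affine subspace.

**Theorem 2.4.** Assume (I) and let $1\le k\le m-1$.

(i) The limit $\Sigma=\lim_{L\to\infty}|B_L|^{-1}\operatorname{Var}\big(\int_{B_L}X_t\,dt\big)$ exists in $(0,\infty]$. If $\Sigma<\infty$, then
$$\frac1{|B_L|^{1/2}}\int_{B_L}X_t\,dt\ \xrightarrow{\ d\ }\ N(0,\Sigma).$$
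In particular this holds, with $\Sigma=\int_{\mathbb R^k}R(t)\,dt$, whenever $R$ is integrable over $\mathbb R^k$.

(ii) Suppose that $|R(t)|\le\psi(|t|)$, where $\psi$ is bounded and non-increasing and $\int_0^\infty\psi(r)r^{k-1}dr<\infty$. Let $w_n$ be non-negative measures with bounded support in $\mathbb R^k$, such that $\sup_{n,i}w_n[i]<\infty$ and $\|w_n\|_*\to\infty$. Then $c\|w_n\|_*^2\le\operatorname{Var}S(w_n)\le C\|w_n\|_*^2$, and
$$\frac{S(w_n)}{\sqrt{\operatorname{Var}S(w_n)}}\ \xrightarrow{\ d\ }\ N(0,1).$$

*Proof.* See Section 5.3. ∎

**Theorem 2.5.** Assume (I) and $|R(t)|\le C|t|^{-1}(\log|t|)^{-\beta}$ for $|t|\ge2$, where $\beta>2$. Then, as $L\to\infty$, the processes
$$W_L(u)=L^{-1/2}\int_0^{Lu}X_{se_1}\,ds,\qquad 0\le u\le1,$$
converge in law in $C[0,1]$ to a Brownian motion with variance $\Sigma=\int_{\mathbb R}R(se_1)\,ds>0$.

*Proof.* See Section 5.4. ∎

**Remark 2.6.** Theorem 2.4(ii) covers sums over arbitrary finite sets $D_n\subset\mathbb Z^k$ with $|D_n|\to\infty$, and also irregular designs with a minimal spacing. No condition on $|\partial D_n|/|D_n|$ appears. The field may have long-range dependence in $\mathbb R^m$, since integrability is asked for on the section only. With the bound of Theorem 2.5, the central limit theorem on lines needs only $\beta>1$.

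### 2.4 Central limit theorems for almost every section

For a finite measure $\mu$ on $\mathbb R^m$ put
$$\mathcal E_k(\mu)=\int|\xi|^{-k}\big(1+\log^2|\xi|\big)\,\mu(d\xi).$$

**Theorem 2.7.** Let $1\le k\le m-1$. Let $X$ be a stationary, mixing, regular, centered and square integrable field on $\mathbb R^m$ with $\mathcal E_k(\mu)<\infty$. Then, for almost every $k$-dimensional linear subspace $V$, there is $\Sigma_V\in[0,\infty)$ such that
$$\frac1{|B_L|^{1/2}}\int_{\{t\in V:\,|t|\le L\}}X_t\,dt\ \xrightarrow{\ d\ }\ N(0,\Sigma_V),$$
and the variances converge to $\Sigma_V$. The condition $\mathcal E_k(\mu)<\infty$ holds if $R\in L^1(\mathbb R^m)$, or if $R(t)=O(|t|^{-k}(\log|t|)^{-\beta})$ with $\beta>3$.

*Proof.* See Section 5.5. ∎

## 3 Mixed moving average fields

### 3.1 Sample moments of MMAF

Let $\Lambda$ be a homogeneous Lévy basis on $S\times\mathbb R^m$ as in [10, Section 3.1]. On its canonical space it is a local noise, with $\mathcal N_B$ generated by the restriction of $\Lambda$ to $S\times B$. The MMAF (1.1) is a functional of this noise. It is isotropic if, for example, each $f(A,\cdot)$ is radial. Proposition 2.3(ii) therefore gives the following.

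**Corollary 3.1.** Let $Y$ be an MMAF on $\mathbb R^m$, $m\ge2$.

(i) If $Y$ is isotropic and $G$ is a Borel function with $0<\operatorname{Var}G(Y_0)<\infty$, then $X_t=G(Y_t)-E[G(Y_0)]$ satisfies (I). Hence Theorems 2.4 and 2.5 apply under their conditions on the covariance of $X$.

(ii) For any $Y$ and any centered square integrable functional $X_t=F(Y_{t+\cdot})$, Theorem 2.7 applies if $\mathcal E_k(\mu)<\infty$.

Part (i) includes sample moments of all orders and volumes of excursion sets. Part (ii) also includes sample autocovariances. No smoothness of $G$ or $F$ is needed, and the kernel need not be supported in a cone.

### 3.2 Examples: sharpness of the assumptions

**Proposition 3.2.** There are centered fields, with moments of all orders, that have the following properties.

(a) *Codimension zero.* For each $m\ge1$, an isotropic MMAF on $\mathbb R^m$ with compactly supported covariance, for which $L^{-m/2}\int_{|t|\le L}X_t\,dt$ converges to a non-Gaussian law.

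(b) *No isotropy.* For each $1\le k<m$, an MMAF on $\mathbb R^m$ with compactly supported covariance, for which $L^{-k/2}\int_{B_L}X_t\,dt$ converges to a non-Gaussian law.

(c) *The exponent $2$.* An isotropic MMAF on $\mathbb R^2$ with $R(t)=O(|t|^{-1}(\log|t|)^{-2})$, for which the family $(W_L)_{L\ge1}$ is not tight.

(d) *No regularity.* An isotropic mixing field on $\mathbb R^2$ with $R(t)=O(|t|^{-3})$ and $\Sigma>0$, for which $W_L(1)\to0$ in probability.

*Proof.* See Section 5.6. ∎

For $m\ge2$, every section of positive codimension of the field in (a) has Gaussian fluctuations. The field in (c) satisfies the central limit theorem along lines but not the invariance principle. The construction in (a) is a variant of the micropulse and random ball models of [7, 1].

## 4 Ambit fields

Consider a stationary ambit field
$$Y_t(x)=\int_{A_t(x)}l(x-\xi,t-s)\,\sigma_s(\xi)\,\Lambda(d\xi,ds),\qquad (t,x)\in\mathbb R\times\mathbb R^m .$$
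It is a functional of a local noise if $\sigma$ is $p$-dependent and independent of $\Lambda$. The same is true if $\sigma$ is any translation equivariant measurable function of $\Lambda$ and a second, independent Lévy basis, provided the integral is defined. These two cases contain both volatility models of [10], and the second allows $\sigma$ to depend on $\Lambda$.

**Corollary 4.1.** Let $Y$ be a functional of a local noise, let $0<\operatorname{Var}G(Y_0(0))<\infty$, and put $X=G(Y)-E[G(Y_0(0))]$. Then Theorem 2.7 applies to $X$ on $\mathbb R^{1+m}$ if its spectral condition holds. If $m\ge2$ and $x\mapsto Y_0(x)$ is isotropic, then $x\mapsto X_0(x)$ satisfies (I).

*Proof.* Use Proposition 2.3(ii) and restrict to the coordinate subspace $\{0\}\times\mathbb R^m$. ∎

As an example, take the c-class MSTOU process of [23] and [10, Section 3.7]. Its ambit set is $\{(s,\xi):|x-\xi|\le c(t-s)\}$ and its kernel is $e^{-\lambda(t-s)}$, where $\lambda$ is Gamma distributed with shape $\alpha>m+1$.

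**Corollary 4.2.** Let $m\ge2$ and $p\in\mathbb N$, and let the Lévy basis be non-deterministic with finite moments of order $2p$. Then the centered version of $x\mapsto Y_0(x)^p$ satisfies Theorem 2.4(ii) if $\alpha>m+1+k$, and Theorem 2.5 if $\alpha>m+2$.

*Proof.* Write $Y_0(0)=U+W$ and $Y_0(x)=U+W'$, where $U$ is the integral over the intersection of the two cones. The three variables are independent, and $W$ and $W'$ have the same law. For $|x|\ge1$, the cumulants of $U$ of order at most $2p$ are bounded by
$$C\int_{|x|/(2c)}^\infty s^m(1+s)^{-\alpha}ds\le C|x|^{m+1-\alpha},$$
and those of $W$ are bounded uniformly in $x$. The polynomial $g(u)=E[(u+W)^p]$ thus has bounded coefficients. Hence $R(x)=\operatorname{Var}g(U)\le C\sum_{j=1}^pE[U^{2j}]\le C|x|^{m+1-\alpha}$. ∎

For $p=1$ the covariance is of exact order $|x|^{m+1-\alpha}$, so these ranges of $\alpha$ cannot be enlarged.

**Remark 4.3.** Ergodicity of ambit fields is left open in [10, Section 4.3]. For independent volatility a standard argument gives it. The shift of $\Lambda$ is mixing, and the product of a mixing action with an ergodic one is ergodic. Since $Y$ is a factor of $(\Lambda,\sigma)$, it is ergodic whenever $\sigma$ is. This holds both for $\mathbb R^{1+m}$ and for $\mathbb Z^{1+m}$.

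## 5 Proofs

### 5.1 Proofs of Section 2.2

We write $H$ for Shannon entropy and $I$ for mutual information. For every stationary field $(P_j)_{j\in\mathbb Z^m}$ with finitely many values, the entropy rate satisfies [9]
$$h(P):=\lim_{N\to\infty}N^{-m}H\big(P_j:j\in\{0,\dots,N-1\}^m\big)=H(P_0\mid P_j,\ j<_{lex}0). \tag{5.1}$$

*Proof of Proposition 2.3.* (i) Let $G$ be bounded and Lipschitz. Taking for $F$ the sign of a centered conditional expectation, and then using martingale convergence, we get
$$\big\|E[G(Y_0)\mid Y_{hj},\ j<_{lex}0]-E[G(Y_0)]\big\|_1\le\operatorname{Lip}(G)\,\theta(h).$$
Such functions are dense in $L^1$ of the law of $Y_0$. Hence the left side tends to zero for every integrable $G$, and this implies regularity.

(ii) Variables that are measurable for some $\mathcal N_B$ are dense, and their distant translates are independent. This gives mixing.

Now fix $q$ and $\varepsilon>0$. Refining $q$ can only increase the norm in Definition 2.1. So we may assume that $\|X_0-f(P)\|_1\le\varepsilon$ for $P=q(X_0)$ and some function $f$. Let $\delta>0$. By Fano's inequality, there are a bounded $B$ and an $\mathcal N_B$-measurable $P'$ with $H(P\mid P')\le\delta$ and $H(P'\mid P)\le\delta$. For large $h$ the variables $P'\circ T_{hj}$ are i.i.d. The entropy rate of $(P\circ T_{hj})_j$ is then at least $H(P')-\delta\ge H(P)-2\delta$. By (5.1), $I(P;\mathcal P_{q,h})\le2\delta$, and Pinsker's inequality gives
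$$\big\|E[X_0\mid\mathcal P_{q,h}]-E[X_0]\big\|_1\le2\varepsilon+2\|f\|_\infty\sqrt\delta .$$
Let $\delta\to0$ and then $\varepsilon\to0$.

(iii) This is a known fact of Howe–Moore type, and we include the short argument. Translations and rotations act strongly continuously on $L^2(\sigma(X))$. Let $F$ be a centered element with spectral measure $\mu_F$ for the translations. For a Borel set $A$, the map $\rho\mapsto\mu_F(\rho A)$ is continuous, being the squared norm of a fixed projection of a rotate of $F$. Hence $\mu_F\ll\mu':=\int\mu_F(\rho\,\cdot)\,d\rho$.

The measure $\mu'$ is rotation invariant, and by ergodicity it has no atom at $0$. Since $m\ge2$, its Fourier transform vanishes at infinity. The same then holds for $\mu_F$, as one sees by approximating its density in $L^1(\mu')$ by trigonometric polynomials. Polarization gives mixing. ∎

### 5.2 Martingale approximation

Let $a>0$, $N\in\mathbb N$, $\ell=Na$ and $\Gamma=\{0,\dots,N-1\}^m$. We call $M$ a *block martingale field* with period $\ell$ if $M_t=D_j$ for $t\in aj+[0,a)^m$, $j\in\mathbb Z^m$, where the vectors $D^{(i)}=(D_{Ni+b})_{b\in\Gamma}$ have two properties:

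- $D^{(i)}$ is a fixed bounded measurable function of the shifted field $X_{\ell i+\cdot}$;
- $E[D^{(i)}\mid D^{(i')},\ i'<_{lex}i]=0$.

The field $M$ is only used inside Lebesgue integrals and after the random shift introduced below.

**Lemma 5.1.** Let $X$ be stationary, regular, centered and square integrable. For every $\varepsilon>0$ there is a block martingale field $M$ with
$$\ell^{-m}\int_{[0,\ell)^m}\|X_t-M_t\|_2^2\,dt\le\varepsilon^2 .$$

*Proof.* Put $\delta=\varepsilon/5$. Choose a finite-valued $q$ and a function $f$ with $\|X_0-f(q(X_0))\|_2\le\delta$. The squares of the conditional expectations of $X_0$ are uniformly integrable. So regularity provides $h$ with $\|E[X_0\mid\mathcal P_{q,h}]\|_2\le\delta$. Next choose $p\in\mathbb N$ so large that $a=h/p$ satisfies $\|X_t-X_0\|_2\le\delta$ on $[0,a)^m$. These choices are now fixed, and $N$ will be large.

Put $P_j=q(X_{aj})$, $Q_i=(P_{Ni+b})_{b\in\Gamma}$ and $\mathcal F_i^-=\sigma(Q_{i'}:i'<_{lex}i)$. Define
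$$D_{Ni+b}=f(P_{Ni+b})-E[f(P_{Ni+b})\mid\mathcal F_i^-].$$
This gives a block martingale field. We have to show that the subtracted term is small for most $b$.

Formula (5.1), applied to $Q$ and to $P$, gives
$$I_N:=I(Q_0;\mathcal F_0^-)=H(Q_0)-N^mh(P)=o(N^m). \tag{5.2}$$
For $b\in\Gamma$ let
$$\Delta_b=f(P_b)-E\big[f(P_b)\,\big|\,P_c:\ c\in\Gamma,\ c<_{lex}b,\ c-b\in p\mathbb Z^m\big].$$
The conditioning $\sigma$-algebra is contained in a translate of $\mathcal P_{q,h}$, so $\|f(P_b)-\Delta_b\|_2\le2\delta$. Each $\Delta_b$ is a function of $Q_0$. On each residue class $\mathcal C\subset\Gamma$ modulo $p$, the $\Delta_b$ are martingale differences in the lexicographic order.

Let $\varphi_b=E[\Delta_b\mid\mathcal F_0^-]$. Then $|\varphi_b\Delta_b|\le\gamma:=4\|f\|_\infty^2$. Let $\Delta_b'$ be computed from a copy of $Q_0$ that is independent of $\mathcal F_0^-$. The variational inequality for relative entropy, followed by the Azuma–Hoeffding bound conditionally on $\mathcal F_0^-$, gives for $s>0$
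$$s\sum_{b\in\mathcal C}E[\varphi_b^2]=E\Big[s\sum_{b\in\mathcal C}\varphi_b\Delta_b\Big]\le I_N+\log E\Big[\exp\Big(s\sum_{b\in\mathcal C}\varphi_b\Delta_b'\Big)\Big]\le I_N+\frac{s^2\gamma^2N^m}2 .$$
Optimize over $s$ and sum over the at most $p^m$ classes. By (5.2),
$$N^{-m}\sum_{b\in\Gamma}\|\varphi_b\|_2^2\le p^m\gamma\sqrt{2I_N/N^m}\le\delta^2$$
for large $N$. Finally, for $t\in ab+[0,a)^m$,
$$\|X_t-D_b\|_2\le2\delta+\|E[f(P_b)\mid\mathcal F_0^-]\|_2\le4\delta+\|\varphi_b\|_2 .$$
Minkowski's inequality completes the proof. ∎

Given such an $M$, let $U$ be uniform on $[0,\ell)^m$ and independent of $X$. Put $\tilde X_t=X_{t+U}$ and $\tilde M_t=M_{t+U}$. The pair $(\tilde X,\tilde M)$ is stationary and centered, $\tilde X$ has the law of $X$, and
$$\mu_{\tilde X-\tilde M}(\mathbb R^m)\le\varepsilon^2. \tag{5.3}$$
The covariance function of $\tilde M$ is continuous and compactly supported.

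Call a sequence $(Y_n)$ of centered variables with bounded variances *asymptotically normal* if
$$E[e^{izY_n}]-\exp(-z^2E[Y_n^2]/2)\to0\quad\text{for all }z\in\mathbb R.$$
This property is stable under $L^2$-approximation. Precisely, it holds if for every $\delta>0$ there are copies $Y_n'$ of $Y_n$ and an asymptotically normal sequence $(Y_n'')$ with $\limsup_n\|Y_n'-Y_n''\|_2\le\delta$.

**Lemma 5.2.** Let $M$ be a block martingale field. Then $E[S(g,M)^4]\le C\|g\|_2^4$ for all $g\in L^1\cap L^2$. If $X$ is mixing, $g_n\in L^1\cap L^2$, $\sup_n\|g_n\|_2<\infty$ and $\|g_n\|_\infty\to0$, then $(S(g_n,M))$ is asymptotically normal.

*Proof.* We have $S(g,M)=\sum_i\zeta_i$ with $\zeta_i=\sum_{b\in\Gamma}c_{i,b}D_{Ni+b}$, where $c_{i,b}$ is the integral of $g$ over the corresponding cell. The coefficients satisfy $\sum c_{i,b}^2\le a^m\|g\|_2^2$ and $|c_{i,b}|\le a^m\|g\|_\infty$. Up to an arbitrarily small error we may keep finitely many $i$. In lexicographic order the $\zeta_i$ are then bounded martingale differences, and the Azuma–Hoeffding inequality gives the moment bound.

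For $g=g_n$ we have $\max_i\|\zeta_i\|_\infty\to0$. Moreover, $\sum_i(\zeta_i^2-E[\zeta_i^2])$ is a finite sum, over $b,b'\in\Gamma$, of the expressions
$$\sum_ic_{i,b}c_{i,b'}\big(D_{Ni+b}D_{Ni+b'}-E[D_bD_{b'}]\big).$$
The weights here are bounded in $\ell^1$ and tend to zero uniformly. The random terms are stationary in $i$, and by mixing their covariances vanish at infinity. So each expression tends to zero in $L^2$. The martingale central limit theorem [21] now applies along every subsequence on which the variances converge. ∎

### 5.3 Proof of Theorem 2.4

The following criterion is the point where isotropy enters.

**Proposition 5.3.** Assume (I). Let $w_n$ be finite signed measures with bounded support, such that $\sup_n\|w_n\|_*<\infty$ and $\sup_iw_n[i]\to0$. Put
$$\Phi_n(\xi)=\int|\hat w_n(\rho\xi)|^2d\rho,\qquad\Phi^*=\sup_n\Phi_n .$$
If $\Phi^*\in L^1(\mu)$, then $(S(w_n))$ is asymptotically normal.

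*Proof.* Since $\mu$ is rotation invariant, $E[S(w_n)^2]=\int\Phi_n\,d\mu$ is bounded. Fix $\delta>0$, and choose $\tau$ so large that $A=\{|\xi|\le\tau,\ \Phi^*\le\tau\}$ satisfies $\int_{A^c}\Phi^*d\mu\le\delta^2$. The set $A$ is compact and rotation invariant.

Choose smooth radial functions $0\le\chi_n\le1$ that equal $1$ on $A$, are supported in the open set $\{|\xi|<\tau+1,\ \Phi_n<\tau+1\}$, and converge to $1_A$ in $L^2(d\xi)$. Let $g_n$ be the real Schwartz function with $\hat g_n=\chi_n\hat w_n$. By (2.1), $\|g_n\|_2$ is bounded.

We claim that $\|g_n\|_\infty\to0$. Fix $j$ and let $\hat K_j=\chi_j$. The Cauchy–Schwarz inequality and (2.1) give $\|g_n-K_j*w_n\|_\infty\le C\|\chi_n-\chi_j\|_{L^2(d\xi)}$. On the other hand, $\|K_j*w_n\|_\infty\le C_j\sup_iw_n[i]$. The claim follows on letting $n\to\infty$ and then $j\to\infty$.

Take $M$ from Lemma 5.1 with $\varepsilon^2=\delta^2/(\tau+1)$. Write $w^{\rho,u}$ for the image of $w$ under $t\mapsto\rho t+u$. By (5.3),
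$$\begin{aligned}
&\ell^{-m}\int_{[0,\ell)^m}\int\big\|S(w_n^{\rho,u},X)-S(g_n^{\rho,u},M)\big\|_2^2\,d\rho\,du\\
&\qquad=\int\big\|S(w_n^{\rho,0}-g_n^{\rho,0},\tilde X)+S(g_n^{\rho,0},\tilde X-\tilde M)\big\|_2^2\,d\rho\\
&\qquad\le2\int(1-\chi_n)^2\Phi_n\,d\mu+2\int\chi_n^2\Phi_n\,d\mu_{\tilde X-\tilde M}\ \le\ 4\delta^2 .
\end{aligned}$$
So there are $\rho_n$ and $u_n$ for which the first integrand is at most $4\delta^2$. The variable $S(w_n^{\rho_n,u_n},X)$ is a copy of $S(w_n)$. Rigid motions preserve the $L^2$ and $L^\infty$ norms of $g_n$, and $X$ is mixing by Proposition 2.3(iii). Hence $S(g_n^{\rho_n,u_n},M)$ is asymptotically normal by Lemma 5.2. As $\delta$ was arbitrary, the proof is complete. ∎

*Proof of Theorem 2.4.* The restriction of $X$ to $\mathbb R^{k+1}$ is isotropic, regular and mixing. We may therefore assume that $m=k+1$.

Let $\bar\mu$ be the image of $\mu$ under $\xi\mapsto|\xi|$. By ergodicity it has no atom at $0$. The projection to $\mathbb R^k$ of the uniform law on the sphere of radius $r$ has the density
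$$\kappa(\eta,r)=c_k\,r^{1-k}(r^2-|\eta|^2)^{-1/2}\,1_{\{|\eta|<r\}} .$$
So for a measure $w$ on $\mathbb R^k$, the spherical average of $|\hat w|^2$ at radius $r$ is
$$\Phi(r)=\int_{\mathbb R^k}|\hat w(\eta)|^2\kappa(\eta,r)\,d\eta .$$

(i) Let $w_L=|B_L|^{-1/2}1_{B_L}$. Then $|\hat w_L(\eta)|^2=L^kJ(L\eta)$, where $J$ is radial, $\int J=(2\pi)^k$, and $J(\eta)\le C(1+|\eta|)^{-k-1}$ by the usual bound for Bessel functions. Hence
$$r^k\Phi_L(r)=\int(Lr)^kJ(Lr\zeta)\,\kappa(\zeta,1)\,d\zeta .$$
On $\{|\zeta|\le1/2\}$ the function $\kappa(\cdot,1)$ is bounded and continuous. On the complement, $(Lr)^kJ(Lr\zeta)$ is uniformly bounded and tends to zero as $Lr\to\infty$. It follows that
$$\Phi_L(r)\le Cr^{-k}\ \text{ for all }L,r>0,\qquad\lim_{L\to\infty}\Phi_L(r)=(2\pi)^kc_k\,r^{-k}. \tag{5.4}$$
By dominated convergence in the finite case and Fatou's lemma in the infinite case,
$$\Sigma=(2\pi)^kc_k\int r^{-k}\,\bar\mu(dr)\in(0,\infty].$$
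This computation does not use regularity. If $\Sigma<\infty$, then (5.4) allows us to apply Proposition 5.3 along any sequence $L_n\to\infty$. If $R\in L^1(\mathbb R^k)$, dominated convergence gives $\Sigma=\int_{\mathbb R^k}R$.

(ii) *Step 1: the spectral density of the section.* This density is
$$F(\eta)=\int\kappa(\eta,r)\,\bar\mu(dr).$$
Since $R\in L^1(\mathbb R^k)$, it agrees almost everywhere with a continuous radial function $F_c$. We claim that $F=F_c$ everywhere. Fatou's lemma gives $F\le F_c$, so $F$ is finite. For $x,\delta>0$ we have
$$\frac1\delta\int_0^{\min(x,\delta)}(x-s)^{-1/2}ds\le2x^{-1/2},$$
and the left side tends to $x^{-1/2}$ as $\delta\to0$. Now view $F$ as a function of $|\eta|^2$ and average it over $(|\eta_0|^2,|\eta_0|^2+\delta)$. These averages tend to $F_c(\eta_0)$ by continuity. They tend to $F(\eta_0)$ by dominated convergence, with $x=r^2-|\eta_0|^2$. This proves the claim.

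*Step 2: the variance.* The upper bound follows from
$$\operatorname{Var}S(w)\le\sum_{i,j}w[i]\,w[j]\,\psi\big((|i-j|-\sqrt k)_+\big)\le C\|w\|_*^2 .$$
For the lower bound, note that $F(0)>0$, so $F\ge c$ on a small ball. Choose a Schwartz function $\phi\ge0$ with $\phi\ge1$ on $[-1,1]^k$ and $\hat\phi$ supported in that ball. The square of a suitable band-limited function will do. For $w\ge0$,
$$\operatorname{Var}S(w)=\int|\hat w|^2F\ge c\int(\phi*w)^2\ge c\|w\|_*^2 .$$

*Step 3: compactness.* Normalize so that $\|w_n\|_*=1$. Then $\sup_iw_n[i]\to0$. It suffices to show that $(\Phi_n)$ is relatively compact in $L^1(\bar\mu)$. Indeed, every subsequence then has a further subsequence with integrable supremum, to which Proposition 5.3 applies.

We first treat large radii. Let $\phi$ now be a smooth radial probability density on the unit ball of $\mathbb R^m$, and let $\phi_\gamma=\gamma^{-m}\phi(\cdot/\gamma)$ for $\gamma\le1$. The covariance $R_\gamma$ of $X-\phi_\gamma*X$ satisfies $|R_\gamma(t)|\le4\psi((|t|-2)_+)$, and it tends to zero uniformly as $\gamma\to0$. Therefore
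$$\sup_n\int\Phi_n\,|1-\hat\phi_\gamma|^2d\mu\le\sum_{i\in\mathbb Z^k}\ \sup_{t\in i+[-1,1]^k}|R_\gamma(t)|\longrightarrow0\qquad(\gamma\to0).$$
Since $\hat\phi_\gamma$ vanishes at infinity, $\sup_n\int_{r>r_0}\Phi_n\,d\bar\mu\to0$ as $r_0\to\infty$.

Next fix $r_0$. Choose continuous functions $0\le\kappa_j\uparrow\kappa$ with compact support in $\{|\eta|<r\}$. The continuous functions $F_j=\int\kappa_j(\cdot,r)\,\bar\mu(dr)$ increase to $F$, which is continuous by Step 1. By Dini's theorem the convergence is uniform on $\{|\eta|\le r_0\}$. Put $\Phi_n^j(r)=\int|\hat w_n(\eta)|^2\kappa_j(\eta,r)\,d\eta$. By (2.1),
$$\sup_n\int_{r\le r_0}|\Phi_n-\Phi_n^j|\,d\bar\mu\le C_{r_0}\sup_{|\eta|\le r_0}(F-F_j)(\eta)\longrightarrow0\qquad(j\to\infty).$$
For fixed $j$, the family $(\Phi_n^j)_n$ is bounded and equicontinuous on $[0,r_0]$, again by (2.1). Hence $(\Phi_n)$ is totally bounded in $L^1(\bar\mu)$. ∎

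### 5.4 Proof of Theorem 2.5

For a unit vector $e\in\mathbb R^2$ let $\mathcal H_eg(x)=\mathrm{p.v.}\int g(x-se)\,ds/s$. Lacey and Li [19] proved the following: if $\zeta$ is a Schwartz function with Fourier support in $\{1\le|\xi|\le2\}$, then $g\mapsto\sup_e|\mathcal H_e(\zeta*g)|$ maps $L^2$ into weak $L^2$. By dilation and a finite partition of unity,
$$\operatorname{Leb}\Big\{\sup_e|\mathcal H_eg|>z\Big\}\le Cz^{-2}\|g\|_2^2 \tag{5.5}$$
for all Schwartz functions $g$ with Fourier support in $\{\lambda/4\le|\xi|\le6\lambda\}$, uniformly in $\lambda>0$.

**Lemma 5.4.** Let $f\in L^2(\mathbb R^2)$, and suppose that the Fourier transform of $f(s,\cdot)$ is supported in $\{\lambda/4\le|\eta|\le4\lambda\}$ for all $s$. Put $T_Lf(y,v)=\sup_{0\le t\le L}\big|\int_0^tf(s,y+vs)\,ds\big|$. Then, with an absolute constant $C$,
$$\operatorname{Leb}\{(y,v)\in\mathbb R\times[-1,1]:T_Lf(y,v)>z\}\le\frac{C\|f\|_2^2}{\lambda z^2}.$$

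*Proof.* Replacing $f$ by $f(L\,\cdot)$ and $\lambda$ by $L\lambda$ reduces the claim to $L=1$. We may assume that $f$ vanishes for $s\notin[0,1]$. By the Cauchy–Schwarz inequality, the sublinear map $T_1$ is continuous from $L^2(\mathbb R^2)$ to $L^2(\mathbb R\times[-1,1])$. Positive and negative frequencies can be treated separately and symmetrically. So it suffices to consider $f(s,y)=\int F(s,\eta)e^{i\eta y}d\eta$ with $F$ smooth and compactly supported in $(0,1)\times(\lambda/4,4\lambda)$.

Substitute $\omega=\eta s$ and put $G(\eta,\omega)=F(\omega/\eta,\eta)/\eta$. Then
$$\int_0^tf(s,y+vs)\,ds=\iint1_{\{\omega<t\eta\}}\,G(\eta,\omega)\,e^{i(\eta y+\omega v)}\,d\eta\,d\omega .$$
Let $g(y,v)$ be the same integral without the indicator. The indicator is the multiplier of a fixed linear combination of the identity and $\mathcal H_e$, with $e$ parallel to $(t,-1)$. Hence $T_1f\le C(|g|+\sup_e|\mathcal H_eg|)$. The function $G$ is supported in the annulus of (5.5), and
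$$\|g\|_2^2=C\iint|F(s,\eta)|^2\eta^{-1}\,ds\,d\eta\le C\lambda^{-1}\|f\|_2^2 .$$
The claim follows from (5.5) and Chebyshev's inequality. ∎

For a centered, square integrable, stationary field $Z$ on $\mathbb R^2$ with $\mu_Z(\{0\})=0$, put
$$\mathcal N(Z)=\sum_{j\in\mathbb Z}\big(2^{-j}\mu_Z(2^j\le|\xi|<2^{j+1})\big)^{1/2}.$$
This quantity is subadditive on jointly stationary fields. Let $v$ be uniform on $[-1,1]$ and independent of all other variables, and put
$$Z_L^*=\sup_{0\le t\le L}\Big|\int_0^tZ_{(s,vs)}\,ds\Big|.$$

**Lemma 5.5.** $P(Z_L^*>z)\le CL\,\mathcal N(Z)^2/z^2$ for all $L,z>0$.

*Proof.* Use spectral projections to decompose $Z$ according to the annuli $\{\lambda\le|\xi|<2\lambda\}$, $\lambda=2^j$, and the two cones $\{|\xi_1|\le2|\xi_2|\}$ and $\{|\xi_1|>2|\xi_2|\}$. The series converges in $L^2$, so $Z_L^*$ is at most the sum of the corresponding maxima. Weak $L^2$ has an equivalent norm. It is therefore enough to prove, for a single piece $Z$, that
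$$P(Z_L^*>z)\le\frac{CL\,E[Z_0^2]}{\lambda z^2}. \tag{5.6}$$

In the first cone, $\lambda/3\le|\xi_2|\le2\lambda$. Take a Schwartz function $\phi$ on $\mathbb R$ such that $0\le\hat\phi\le1$, $\hat\phi=1$ on this range, and $\hat\phi$ is supported in $\{\lambda/4\le|\eta|\le4\lambda\}$. Put
$$f_n(s,y)=1_{[0,L]}(s)\int_{-2n}^{2n}\phi(y-y')Z_{(s,y')}\,dy' .$$
Then $E[\|f_n\|_2^2]\le4nL\,E[Z_0^2]$. Moreover, $f_n(s,y)-Z_{(s,y)}\to0$ in $L^2(P)$, uniformly in $0\le s\le L$ and $|y|\le n+L$. Apply Lemma 5.4 to $f_n$, keep only $|y|\le n$, and take expectations. By stationarity,
$$4n\big(P(Z_L^*>2z)-o(1)\big)\le\frac{CnL\,E[Z_0^2]}{\lambda z^2}.$$
Letting $n\to\infty$ gives (5.6).

In the second cone, $|\xi_1+v\xi_2|\ge\lambda/3$ for all $|v|\le1$. Given $v$, the process $s\mapsto Z_{(s,vs)}$ thus has a stationary primitive $Y$ with $\|Y_0\|_2\le3\|Z_0\|_2/\lambda$. If $\lambda L\ge1$, then
$$E\Big[\sup_{0\le s\le L}Y_s^2\Big]\le E[Y_0^2]+2L\|Y_0\|_2\|Z_0\|_2\le15L\,E[Z_0^2]/\lambda .$$
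If $\lambda L<1$, we have directly $E[(Z_L^*)^2]\le L^2E[Z_0^2]\le L\,E[Z_0^2]/\lambda$. In both cases (5.6) follows. ∎

We also need the following estimate. If $k<m$ and $R(t)=O(|t|^{-k}(\log|t|)^{-\beta})$, then for $0<s\le1/2$
$$\mu(|\xi|\le s)\le e\int e^{-|\xi|^2/s^2}\mu(d\xi)=Cs^m\int R(t)\,e^{-s^2|t|^2/4}dt\le Cs^k\big(\log(1/s)\big)^{-\beta}. \tag{5.7}$$
The last step follows by splitting the integral at $|t|=s^{-1/2}$.

*Proof of Theorem 2.5.* As before, we may assume that $m=2$. By (5.7) and $\beta>2$, we have $\mathcal N(X)<\infty$.

A linear combination $\sum_jc_jW_L(u_j)$ equals $S(w)$ for a measure $w$ on the line. By (5.4), the spherical average of $|\hat w|^2$ is at most $C/r$, uniformly in $L$. Since $R$ is integrable on the line, the variance converges to $\Sigma\sum_{j,j'}c_jc_{j'}\min(u_j,u_{j'})$. Proposition 5.3 thus gives the convergence of the finite-dimensional distributions.

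It remains to prove tightness. Let $K$ be a radial Schwartz function such that $0\le\hat K\le1$, $\hat K=1$ on $\{1/r\le|\xi|\le r\}$, and $\hat K$ is supported in $\{1/(2r)\le|\xi|\le2r\}$. Take $M$ from Lemma 5.1 and put
$$Z=\tilde X-K*\tilde M=(\tilde X-K*\tilde X)+K*(\tilde X-\tilde M). \tag{5.8}$$
By (5.3), $\mathcal N(Z)\le\mathcal N(X-K*X)+C_r\varepsilon$. This can be made arbitrarily small by choosing first $r$ and then $\varepsilon$.

For a field $Y$ put $W_L^Y(u)=L^{-1/2}\int_0^{Lu}Y_{(s,vs)}\,ds$. Given $U$ and $v$, the integral of $K*\tilde M$ over $s_1\le s\le s_2$ equals $S(g,M)$ for a function $g$ with $\|g\|_2^2\le C_K(s_2-s_1)$. By Lemma 5.2,
$$E\big[|W_L^{K*\tilde M}(u)-W_L^{K*\tilde M}(u')|^4\big]\le C|u-u'|^2 .$$
So the family $(W_L^{K*\tilde M})_L$ is tight, by Kolmogorov's criterion. By Lemma 5.5,
$$\sup_LP\big(\|W_L^{\tilde X}-W_L^{K*\tilde M}\|_\infty>z\big)\le C\,\mathcal N(Z)^2/z^2 .$$
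Since $\mathcal N(Z)$ is arbitrarily small, the family $(W_L^X)_L$ is tight.

Finally, isotropy shows that, given $v$, the process $W_L^X$ has the law of $u\mapsto\gamma^{-1}W_L(\gamma u)$, where $\gamma=\sqrt{1+v^2}\in[1,\sqrt2]$. The modulus of continuity of $W_L$ on $[0,1]$ is at most $\sqrt2$ times that of this process. Hence $(W_L)$ is tight. ∎

### 5.5 Proof of Theorem 2.7

Let $\pi_V$ be the orthogonal projection onto $V$. For a finite measure $\mu$ put
$$\mu^*(V)=\sup_{\delta>0}\delta^{-k}\mu(|\pi_V\xi|\le\delta).$$

**Lemma 5.6.** For a uniformly distributed $k$-dimensional subspace $V$, we have $P(\mu^*(V)>z)\le C\,\mathcal E_k(\mu)/z$.

*Proof.* First let $m=k+1$ and $V=e^\perp$. Let $\mu_j$ be the restriction of $\mu$ to $\{2^j\le|\xi|<2^{j+1}\}$. If $\xi$ lies in this annulus and $|\pi_V\xi|\le\delta$, then $\xi/|\xi|$ is within distance $C2^{-j}\delta$ of $e$ or of $-e$. The Hardy–Littlewood inequality on the sphere therefore gives
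$$P(\mu_j^*(V)>z)\le C2^{-jk}\mu_j(\mathbb R^m)/z .$$
Use this at the level $cz/(1+j^2)$ and sum over $j$.

If $m>k+1$, choose $V$ uniformly inside a uniformly distributed $(k+1)$-dimensional subspace $V'$. Apply the first case to the image of $\mu$ under $\pi_{V'}$. For a unit vector $\xi$, the projection $\pi_{V'}\xi$, viewed in $\mathbb R^{k+1}$, has a density that is bounded near $0$. Hence the mean of $\mathcal E_k$ of the image measure is at most $C\,\mathcal E_k(\mu)$. ∎

*Proof of Theorem 2.7.* Let $w_L$ be $|B_L|^{-1/2}$ times Lebesgue measure on $\{t\in V:|t|\le L\}$. The bound on $J$ from Section 5.3 gives, for every centered stationary field $Z$,
$$\sup_LE[S(w_L,Z)^2]=\sup_L\int L^kJ(L\pi_V\xi)\,\mu_Z(d\xi)\le C\mu_Z^*(V).$$
The decomposition (5.8) provides fields $Z_n=\tilde X-K_n*\tilde M_n$ with $\mathcal E_k(\mu_{Z_n})\le4^{-n}$. By Lemma 5.6 and the Borel–Cantelli lemma, for almost every $V$,
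$$\delta_n:=\sup_L\|S(w_L,Z_n)\|_2\longrightarrow0 .$$
Fix such a $V$. The covariance of $K_n*\tilde M_n$ is continuous and rapidly decreasing, so $\|S(w_L,K_n*\tilde M_n)\|_2$ converges as $L\to\infty$. Consequently $E[S(w_L)^2]$ converges to a finite limit $\Sigma_V$.

Now fix $n$. For each $L$ there is a value of the shift $U$ for which the translate $w_L'$ of $w_L$ satisfies
$$\|S(w_L',X)-S(K_n*w_L',M_n)\|_2\le\delta_n .$$
The functions $K_n*w_L'$ are bounded in $L^2$ and tend to zero uniformly as $L\to\infty$. By Lemma 5.2 and stability under approximation, $S(w_L)$ is asymptotically normal.

If $R\in L^1(\mathbb R^m)$, then $\mu$ has a bounded density, and $\mathcal E_k(\mu)<\infty$ because $k<m$. The second sufficient condition follows from (5.7). ∎

### 5.6 Proofs of Section 3.2

*Proof of Proposition 3.2.* Each field is a sum over the points of a Poisson process, with independent symmetric signs $\epsilon$. The kernels are bounded and integrable with respect to the intensity. So the sums converge absolutely and have moments of all orders.

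(a) Let $\phi\ne0$ be smooth, radial and supported in the unit ball $B\subset\mathbb R^m$, with $\int\phi=0$. Put
$$X_t=\sum\epsilon\,r^{-m/2}\phi((t-x)/r),$$
where the points $(r,x)\in[1,\infty)\times\mathbb R^m$ have intensity $mr^{-m-1}dr\,dx$. This is an isotropic MMAF. With $\Psi=\phi*\phi$,
$$R(t)=m\int_1^\infty r^{-m-1}\Psi(t/r)\,dr=m|t|^{-m}\int_0^{|t|}u^{m-1}\Psi(ue_1)\,du .$$
This vanishes for $|t|\ge2$, because $\Psi$ is radial and has integral zero.

Let $g(r,x)=r^{-m/2}\int_B\phi((t-x)/r)\,dt$. After rescaling $r$ and $x$ by $L$, the log-characteristic function of $L^{-m/2}\int_{LB}X_t\,dt$ is
$$\int_{1/L}^\infty\int\big(\cos(zg(r,x))-1\big)\,mr^{-m-1}\,dx\,dr .$$
The variances are bounded, so $g$ is square integrable for this intensity on all of $(0,\infty)\times\mathbb R^m$. The laws therefore converge. The limit is infinitely divisible with a non-zero Lévy measure, so it is not Gaussian.

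(b) Take the construction of (a) in dimension $k$, and multiply its kernel by the indicator of $[0,1]^{m-k}$ in the remaining variables. The covariance has compact support, and the restriction to $\mathbb R^k$ has the law of the field in (a).

(c) Let $L$ run through $L_j=2^{2^j}$, $j\ge1$. Put
$$h_L(y)=\frac1\pi\Big(\frac y{y^2+L}-\frac y{y^2+L^2}\Big),\qquad f_L(s,y)=\frac{\sqrt L}{\log L}\,1_{\{|s|\le L\}}\,h_L(y).$$
These kernels are uniformly bounded, and $\|f_L\|_1\le L^{3/2}$. Let
$$X_t=\sum\epsilon\,f_L(\rho^{-1}(t-x)),$$
where for each $L$ the points $(\rho,x)\in SO(2)\times\mathbb R^2$ have intensity $L^{-2}d\rho\,dx$. Since $\sum_LL^{-2}<\infty$, this is an isotropic MMAF.

*The covariance.* We have $|\hat h_L(\eta)|=e^{-\sqrt L|\eta|}-e^{-L|\eta|}$. So the autocorrelation of $h_L$ is $A_L=p_{2\sqrt L}-2p_{\sqrt L+L}+p_{2L}$, where $p_c(y)=c/(\pi(y^2+c^2))$. The contribution of the scale $L$ to the covariance at distance $r$ is
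$$R_L(r)=\frac1{2\pi L\log^2L}\int_0^{2\pi}(2L-r|\cos\vartheta|)_+\,A_L(r\sin\vartheta)\,d\vartheta .$$
The angular mean of $p_c(r\sin\vartheta)$ equals $1/(\pi\sqrt{c^2+r^2})$. For $r\ge4L$, only a set of angles of measure $O(L/r)$ contributes, and on it $|A_L(r\sin\vartheta)|\le CL/r^2$. Hence
$$|R_L(r)|\le\frac C{\log^2L}\min\Big(\frac1{\sqrt L},\ \frac1r,\ \frac{L^2}{r^3}\Big).$$
Let $L_n\le r<L_{n+1}$. Use the third bound for $j<n$, where $L_j^2\le r$, and the second bound for $j\ge n$, where $\log L_j\ge2^{j-n-1}\log r$. Summation gives $|R|\le Cr^{-1}(\log r)^{-2}$ at distance $r$.

*Failure of tightness.* Consider the points of scale $L$ whose axis $x+\mathbb R\rho e_1$ meets the first coordinate axis at a point $s_0e_1$ with $0\le s_0\le L/2$, at an angle $\vartheta\in[\pi/4,3\pi/4]$, and with $|x-s_0e_1|\le L/2$. Their expected number is a constant $c_0>0$ that does not depend on $L$. For large $L$, the contribution of such a point to $\int_{s_0}^{s_0+L^{3/4}}X_{se_1}ds$ has absolute value
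$$\frac{\sqrt L}{\sin\vartheta\,\log L}\int_0^{L^{3/4}\sin\vartheta}h_L(y)\,dy\ \ge\ \frac{\sqrt L}{\log L}\Big(\frac{\log L}{4\pi}-C\Big)\ \ge\ \frac{\sqrt L}{20}.$$
With probability $c_0e^{-c_0}$ there is exactly one such point. Condition on everything except its sign. For at least one of the two signs, the whole integral has absolute value at least $\sqrt L/20$. So, with probability at least $c_0e^{-c_0}/2$, the process $W_L$ oscillates by at least $1/20$ on an interval of length $L^{-1/4}$. This rules out tightness.

(d) Let $\phi\ne0$ be smooth, even and compactly supported on $\mathbb R$, with $\int\phi=0$. Let the points $(p,\vartheta)\in\mathbb R\times[0,\pi)$ have Lebesgue intensity, and put
$$X_t=\sum\epsilon\,\phi(t_1\cos\vartheta+t_2\sin\vartheta-p).$$
This is a function of a marked Poisson line process, so it is stationary and isotropic. It is mixing, because the measure of the lines that meet two given discs tends to zero as the discs move apart.

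With $\Psi=\phi*\phi$ and $|t|$ large,
$$R(t)=\int\Psi(y)(|t|^2-y^2)^{-1/2}dy=O(|t|^{-3}),$$
since $\int\Psi=0$. The variance computation in Section 5.3 gives $0<\Sigma<\infty$.

Let $\phi_1$ be the compactly supported primitive of $\phi$, and put
$$Y_s=\sum\epsilon\,\phi_1(s\cos\vartheta-p)/\cos\vartheta .$$
This sum has almost surely finitely many non-zero terms, and $Y$ is stationary. Therefore $W_L(1)=L^{-1/2}(Y_L-Y_0)\to0$ in probability. ∎
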